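\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\X}{\mathscr{X}_{Q,n}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}[1]{\overline{#1}}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\angb}[2]{\langle #1,#2\rangle}
\newcommand{\Wh}{\mathrm{Wh}_\psi}
\newcommand{\sW}{\sigma^{\mathrm{Wh}}}
\newcommand{\sX}{\sigma^{\mathscr{X}}}
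\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[R-group and Whittaker space]{R-group and Whittaker space of unitary genuine principal series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 22E50}
\keywords{covering groups, R-groups, Whittaker functionals, scattering matrix, Weil representation}

\begin{abstract}
We determine the Whittaker dimensions of the irreducible constituents of every unitary genuine principal series of a tame Brylinski--Deligne cover of a split reductive $p$-adic group. In the unramified case, the Whittaker space is the permutation representation of the R-group on the extensions of the Satake parameter to the cocharacter lattice. We also compute the part attached to each Weyl orbit. This settles a conjecture of Gao, which is true except for one family of covers of odd spin groups. In the ramified case the answer is a finite Weil representation. For wild covers we prove a modified formula under additional hypotheses.
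\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\wt G$ be an $n$-fold Brylinski--Deligne cover of a split connected reductive group $G$ over a $p$-adic field $F$. A unitary genuine character $\chi$ of the center of the covering torus $\wt T$ determines an irreducible representation $i(\chi)$ of $\wt T$ and a semisimple principal series $I(\chi)$. The constituents $\pi_\sigma$ of $I(\chi)$ are indexed by irreducible, possibly projective, representations $\sigma$ of the R-group $R_\chi$. The Whittaker space $\Wh(I(\chi))$ has dimension $\dim i(\chi)$, and this paper concerns the following question:
\begin{enumerate}
\item[$\bullet$] How is this dimension distributed among the $\pi_\sigma$?
\end{enumerate}
We answer it for all tame covers, that is, whenever $p\nmid n$.

\subsection{Background and motivation}
For a linear group exactly one constituent is generic, and Keys--Shahidi \cite{KS} use it as the base point of the packet. For a covering group several constituents may be generic.

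Suppose that the cover is tame and $\chi$ is unramified. The Weyl group $W$ has a twisted action on a finite quotient $\X=Y/Y_{Q,n}$ of the cocharacter lattice, and $\Wh(\pi_\sigma)$ is a direct sum of subspaces $\Wh(\pi_\sigma)_\OO$ indexed by the orbits $\OO\subset\X$. Gao \cite{Ga2} proved that
\begin{equation}\label{E:Gao}
\dim\Wh(\pi_\sigma)_\OO=\angb{\sigma}{\sW_\OO}_{R_\chi},
\end{equation}
where $\sW_\OO$ is a representation of $R_\chi$ given by products of scattering matrices. The difficulty is to identify $\sW_\OO$.

Gao--Gurevich--Karasiewicz \cite{GGK} approached the problem through the Gelfand--Graev module, with their own definition of the $\OO$-subspaces. They obtained an explicit formula for very saturated covers of almost simple simply-connected groups and for orbits having their S-property. This includes all orbits of the covers they call oasitic. For odd-fold covers of $\Sp_{2r}$ and Savin's covers of $\mathrm{GL}_r$, Buciumas \cite{Buc} expresses Whittaker dimensions of Iwahori-spherical representations through quantum symmetric pairs and quantum groups. Szpruch \cite{Sz2} solved the problem for $\SL_2$, allowing both ramified characters and wild covers.

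\subsection{Main conjecture}
Let $\sX_\OO$ be the permutation representation of $W$ on $\OO$. We quote \cite{Ga2} throughout in its version of December 2019.

\begin{conj}[{\cite[Conjectures 1.1 and 1.4]{Ga2}}]\label{C:Gao}
If $G$ is semisimple and simply-connected and $\wt G$ is saturated, then $\sW_\OO\simeq\sX_\OO$ as representations of $R_\chi$ for every orbit $\OO$.
\end{conj}

Gao verified this for covers of $\Sp_{2r}$, for the double cover of $\SL_3$ and for certain one-point orbits. He also showed that the formula fails for more general covers, and left open what should replace it. There is a sequel \cite{Ga3}, which we have not been able to consult.

\subsection{Main results}
After fixing notation in \S\ref{S:cg}, we compute $\sW_\OO$ in \S\ref{S:unr} for all groups and all orbits. Let $s\colon Y_{Q,n}\to\C^\times$ be the Satake parameter of $\chi$, and let $E_\chi$ be the finite set of its extensions to $Y$. Each $y\in\X$ gives an explicit character $\theta_y$ of $R_\chi$, defined in \eqref{E:theta}.

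\begin{thm}[Theorems \ref{T:orb} and \ref{T:tot}]
Let $\wt G$ be an unramified cover of a split connected reductive group, and let $\chi$ be unitary and unramified. Then
$$\sW_\OO\simeq\bigoplus_{y\in\OO}\theta_y\quad\text{for every orbit }\OO,\qquad\text{and}\qquad\bigoplus_\OO\sW_\OO\simeq\C[E_\chi].$$
Thus $\dim\Wh(\pi_\sigma)$ is the number of $R_\chi$-orbits in $E_\chi$ on whose stabilizer $\sigma$ is trivial. In particular, the unramified constituent is always generic, and its Whittaker dimension is maximal in the packet.
\end{thm}

In \S\ref{S:conj} we use this to decide Conjecture \ref{C:Gao}.

\begin{thm}[Theorem \ref{T:conj}]
Conjecture \ref{C:Gao} is true unless $G$ has a factor $\Spin_{2r+1}$, with $r\ge3$ odd, whose short coroots satisfy $n_\alpha\equiv2\bmod4$. If such factors occur, it holds for $\chi$ exactly when $R_\chi$ has trivial component in each of them.
\end{thm}

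The hypothesis in \cite{GGK} is already stronger than saturation, and we claim no priority for the observation that saturation alone is insufficient.

In \S\ref{S:ram} we allow $\chi$ to be ramified. The group $R_\chi$ preserves the isomorphism class of the Heisenberg representation $i(\chi)$. If $-1\in F^{\times n}$, this gives a projective Weil representation $\omega_\chi$ of $R_\chi$ on $i(\chi)$. Otherwise the definition of $\omega_\chi$ needs a small correction, given in \eqref{E:omega}.

\begin{thm}[Theorem \ref{T:tame}]
For every tame cover, every unitary genuine $\chi$ and every Whittaker datum, the constituents of $I(\chi)$ can be parametrized so that $\dim\Wh(\pi_\sigma)$ is the multiplicity of $\sigma$ in $\omega_\chi$.
\end{thm}

By \cite{Sz2}, this statement is false for wild covers of $\SL_2$. In \S\ref{S:wild} we find the correct version for a large class of wild covers.

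\begin{thm}[Theorem \ref{T:wild}]
Let $p$ be arbitrary and assume $-1\in F^{\times n}$. Suppose that all simple factors of $G$ are of type $A$, or that the characters $\uchi_\alpha$ attached to the roots are all unramified. Then the character of $R_\chi$ on the Whittaker space is that of $\omega_\chi$ multiplied by an explicit product of factors $|n_\alpha|_F^{-1/2}$.
\end{thm}

The tame results rest on the rigidity of representations of a finite group. We let $F$ run through its unramified extensions, and then pass to $q=\infty$ and to $q=1$. Treating $q$ and the Gauss sums as parameters is familiar from \cite{CG,SSV}, and Gauss sums are removed by a diagonal change of basis in \cite{SSV,Buc}. The definition of $\theta_y$ parallels the decomposition of weights in Steinberg's tensor product theorem, whose relevance to covering groups is shown in \cite{BP}.

\section{Covering group and R-group}\label{S:cg}

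\subsection{Covering group}
Let $F$ be a finite extension of $\Q_p$ containing the group $\mu_n$ of all $n$-th roots of unity, which we embed in $\C^\times$. We write $O,\p,\varpi,q$ for the ring of integers, its maximal ideal, a uniformizer and the size of the residue field. The Haar measure on $F$ gives $O$ volume one. Let $(-,-)$ be the $n$-th Hilbert symbol, and put $\varepsilon=(-1,\varpi)$.

Fix a Borel subgroup $B=TU$ and a Chevalley--Steinberg pinning $\{e_\alpha\}$. Let $Y,\Phi,\Delta,W$ be the cocharacter lattice, the roots, the simple roots and the Weyl group. The cover $\wt G$ comes from a pair $(D,\eta)$ as in \cite{BD} and \cite[\S2.6]{GG}. Put $Q(y)=D(y,y)$ and $B_Q(y,z)=D(y,z)+D(z,y)$, so that $B_Q(y,\alpha^\vee)=Q(\alpha^\vee)\angb{y}{\alpha}$. The canonical lifts $\wt e_\alpha$ of the root subgroups give
$$\wt w_\alpha(a)=\wt e_\alpha(a)\wt e_{-\alpha}(-a^{-1})\wt e_\alpha(a),\qquad\wt w_\alpha=\wt w_\alpha(1),\qquad\wt h_\alpha(a)=\wt w_\alpha(a)\wt w_\alpha(-1).$$
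There is a section $\s\colon T\to\wt T$ with bimultiplicative cocycle, and the following standard relations hold (see \cite[\S2]{Ga2} and \cite[\S2.3]{GGK}):
\begin{gather}
\s(y(a))\,\s(z(b))=(a,b)^{D(y,z)}\s(y(a)z(b)),\qquad[y(a),z(b)]=(a,b)^{B_Q(y,z)},\label{R1}\\
\wt h_\alpha(a)=(\eta(\alpha^\vee),a)\,\s(\alpha^\vee(a))\ \ (\alpha\in\Delta),\qquad\wt h_\alpha(a)\wt h_\alpha(b)=(a,b)^{Q(\alpha^\vee)}\wt h_\alpha(ab),\label{R2}\\
\wt w_\alpha\,\s(y(a))\,\wt w_\alpha^{-1}=\s(y(a))\,\wt h_\alpha(a^{-\angb{y}{\alpha}}),\label{R3}\\
t\wt w_\alpha(a)t^{-1}=\wt w_\alpha(\alpha(t)a)\ \ (t\in\wt T),\qquad\wt w_\alpha(a)=\wt w_{-\alpha}(-a^{-1})=\wt w_\alpha\wt h_\alpha(a^{-1}).\label{R4}
\end{gather}
For a reduced expression $w=w_{\alpha_l}\cdots w_{\alpha_1}$ we put $\wt w=\wt w_{\alpha_l}\cdots\wt w_{\alpha_1}$ and $\beta_i=w_{\alpha_1}\cdots w_{\alpha_{i-1}}(\alpha_i)$. The $\beta_i$ enumerate $\Phi_w=\{\beta>0:w\beta<0\}$. One has $\wt h_{-\beta}(a)=\wt h_\beta(a)^{-1}$, and
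\begin{equation}\label{R5}
\wt w\,\wt h_\beta(a)\,\wt w^{-1}=\wt h_{w\beta}(a)\quad\text{whenever }(a,-1)^{Q(\beta^\vee)}=1.
\end{equation}

Set $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$ and $Y_{Q,n}=\{y\in Y:B_Q(y,Y)\subset n\Z\}$. Let $Y_{Q,n}^{sc}\subset Y_{Q,n}$ be spanned by the $n_\alpha\alpha^\vee$. With $\rho$ the half sum of the positive coroots, the twisted action of $W$ on $Y$ and on $\X=Y/Y_{Q,n}$ is $w[y]=w(y-\rho)+\rho$.

\subsection{R-group}\label{SS:R}
Let $\chi$ be a unitary genuine character of $Z(\wt T)$. Write $(\tau,V)=i(\chi)$ and $I(\tau)=I(\chi)$ for the normalized induction from $\wt B$. The representation ${}^w\tau(t)=\tau(\wt w^{-1}t\wt w)$ acts on the same space $V$. The standard operator $A(w,\tau)\colon I(\tau)\to I({}^w\tau)$ is the composite, along a reduced expression, of the operators
$$A(w_\alpha,\tau)f(g)=\int_Ff(\wt w_\alpha^{-1}\wt e_\alpha(x)g)\,dx.$$

The formula $\uchi_\alpha(a)=\chi(\wt h_\alpha(a^{n_\alpha}))$ defines a character of $F^\times$, and we put $\chi_\alpha=\uchi_\alpha(\varpi)$. By \eqref{R3} and \eqref{R5}, the assignment $n_\alpha\alpha^\vee\mapsto\uchi_\alpha$ extends to a homomorphism on $Y_{Q,n}^{sc}$. Let $W_\chi$ be the stabilizer of $\chi$, and put
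$$\Phi_\chi=\{\alpha>0:\uchi_\alpha=1\},\qquad R_\chi=\{w\in W_\chi:\Phi_w\cap\Phi_\chi=\emptyset\}.$$
The set $\Phi_\chi$ consists of the positive roots whose Plancherel factor vanishes. For this see \cite{GoSz}, or Lemmas \ref{L:tame} and \ref{L:Pl} below, which cover all the cases we use.

For each $w\in R_\chi$ choose an isomorphism $P_w\colon{}^w\tau\to\tau$. It is an automorphism of $V$, unique up to a scalar.

\begin{thm}[\cite{Li,Luo}]\label{T:KS}
For $w\in R_\chi$, the operators $P_w\circ A(w,\tau)$ are defined and invertible. They are multiplicative up to scalars and form a basis of $\mathrm{End}_{\wt G}(I(\chi))$.
\end{thm}

A \emph{normalization} is a choice of nonzero multiples $\A(w)$ of these operators. It gives a $2$-cocycle on $R_\chi$ and a decomposition
\begin{equation}\label{E:dec}
I(\chi)=\bigoplus_\sigma\sigma\otimes\pi_\sigma,
\end{equation}
where $\sigma$ runs over the irreducible projective representations with that cocycle.

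\section{Whittaker space of unramified principal series}\label{S:unr}

In this section and the next we work in the unramified setting of \cite{Ga2}. Thus $p\nmid n$, the map $\eta$ has values in $F^{\times n}$, a splitting over $G(O)$ is fixed, and $\chi$ is unramified. The generic character of $U$ comes from the pinning and an additive character $\psi$ of conductor $O$.

Normalize $\A(w)$ to fix the unramified vector. Then $w\mapsto\A(w)$ is a homomorphism, $R_\chi$ is abelian, and $\pi_1$ is the unramified constituent \cite[\S\S3--4]{Ga2}. The relative Satake parameter is a unitary character $s$ of $Y_{Q,n}$ such that
\begin{equation}\label{E:s}
s(n_\alpha\alpha^\vee)=\chi_\alpha\quad(\alpha\in\Phi),\qquad\mathrm{Stab}_W(s)=W_\chi;
\end{equation}
see \cite[\S4.3 and \S4.6]{Ga2}. We use no other property of $s$.

\subsection{The scattering matrix}
The dual $J(\chi)$ of $\Wh(I(\chi))$ is spanned by vectors $x_y$, $y\in Y$, subject to the relations
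$$x_{y+u}=\varepsilon^{D(y,u)}\chi(\s_u)\,x_y\qquad(u\in Y_{Q,n},\ \s_u=\s(u(\varpi))).$$
Put $k_{y,\alpha}=\lceil\angb{y}{\alpha}/n_\alpha\rceil$ and $\g(k)=\int_{O^\times}(u,\varpi)^k\psi(-\varpi^{-1}u)\,du$. The following is the formula of \cite{KP,Mc,Ga1}, as recorded in \cite[Theorem 5.2]{Ga2}, divided by the Gindikin--Karpelevich factor.

\begin{thm}\label{T:scat}
For $\alpha\in\Delta$, the normalized operator attached to $w_\alpha$ induces the map $J(\chi)\to J({}^{w_\alpha}\chi)$ given by
\begin{equation}\label{E:scat}
x_y\longmapsto\frac{(1-q^{-1})\chi_\alpha^{k_{y,\alpha}}\,x_y+(1-\chi_\alpha)\,\varepsilon^{jD(y,\alpha^\vee)}\g(jQ(\alpha^\vee))\,x_{w_\alpha[y]}}{1-q^{-1}\chi_\alpha},
\end{equation}
where $j=\angb{y}{\alpha}-1$.
\end{thm}

For a twisted $W$-orbit $\OO\subset\X$, the span of the $x_y$ with $y$ above $\OO$ is therefore stable under $R_\chi$. The representation $\sW_\OO$ in \eqref{E:Gao} is the transpose of this action, so it has the same character. We put $\sW=\bigoplus_\OO\sW_\OO$.

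\subsection{A formula for $\sW_\OO$}
For $y\in Y$ choose $\lambda_y\in Y\otimes\Q$ with $\angb{\lambda_y}{\alpha}=n_\alpha k_{y,\alpha}$ for all $\alpha\in\Delta$. Telescoping along a reduced expression gives $\lambda_y-w^{-1}\lambda_y=\sum_ik_{y,\alpha_i}n_{\beta_i}\beta_i^\vee$. Define
\begin{equation}\label{E:theta}
\theta_y(w)=s(\lambda_y-w^{-1}\lambda_y)=\prod_{i=1}^l\chi_{\beta_i}^{\,k_{y,\alpha_i}}\qquad(w\in R_\chi).
\end{equation}
Since $R_\chi$ fixes $s$, this is a character of $R_\chi$. For $u\in Y_{Q,n}$ we may take $\lambda_{y+u}=\lambda_y+u$, so $\theta_y$ depends only on the class of $y$ in $\X$.

\begin{thm}\label{T:orb}
Let $\OO\subset\X$ be any twisted $W$-orbit.
\begin{enumerate}
\item[(i)] $\sW_\OO\simeq\bigoplus_{y\in\OO}\theta_y$. Hence $\dim\Wh(\pi_\sigma)_\OO=\#\{y\in\OO:\theta_y=\sigma\}$.
\item[(ii)] For $w\in R_\chi$,
$$\Tr\sW_\OO(w)=\sgn(w)\sum_{y\in\OO^w}s(w[y]-y),$$
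where each fixed point is represented by any lift to $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F_m$ be the unramified extension of $F$ of degree $m$, with norm $N$. Over $F_m$ we use the same $D,\eta,n,\varpi$ and the additive character $\psi\circ\Tr_{F_m/F}$. For a unit $u$ one has $(u,\varpi)_{F_m}=(Nu,\varpi)_F$. By this and the Hasse--Davenport lifting relation, the constants $q,\varepsilon,\g(k)$ become
\begin{equation}\label{E:HD}
q^m,\qquad\varepsilon^m,\qquad\g_m(k)=-(-\g(k))^m.
\end{equation}

Unramified genuine characters correspond to genuine characters of the group $\{\zeta\s_u:\zeta\in\mu_n,\ u\in Y_{Q,n}\}$. By \eqref{R1}--\eqref{R3}, this group and its $W$-action depend on the field only through $\varepsilon^m$. For even $m$ it is $\mu_n\times Y_{Q,n}$ with the usual action. We may therefore define a unitary unramified character $\chi^{(m)}$ over $F_m$ by
$$\chi^{(m)}(\s_u)=\chi(\s_u)\quad(m\text{ odd}),\qquad\chi^{(m)}(\s_u)=s(u)\quad(m\text{ even}).$$
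By \eqref{E:s}, it has the same numbers $\chi_\alpha$, the same stabilizer and the same R-group as $\chi$.

Fix $w\in R_\chi$ and a reduced expression. Let $T(m)$ be the trace of $\sW_\OO(w)$ for $\chi^{(m)}$, and put $L=\sum_{y\in\OO}\theta_y(w)$. Since $|\g_m(k)|\le q^{-m/2}$, the map \eqref{E:scat} tends to $x_y\mapsto\chi_\alpha^{k_{y,\alpha}}x_y$ as $m\to\infty$ in either parity class. Hence $T(m)\to L$. But $T(m)$ is a sum of $|\OO|$ roots of unity of order dividing $|R_\chi|$, so it takes finitely many values. Thus $T(m)=L$ for all large $m$.

On each parity class, \eqref{E:scat} and \eqref{E:HD} give an expression
\begin{equation}\label{E:exp}
(T(m)-L)\prod_{\beta\in\Phi_w}(1-q^{-m}\chi_\beta)=\sum_ja_jb_j^m,
\end{equation}
where the sum is finite and $a_j\in\C$, $b_j\in\C^\times$ are independent of $m$. The right side vanishes for large $m$ in the class. Grouping the terms according to $b_j^2$ and using a Vandermonde determinant, we see that it vanishes for every integer $m$ in the class. Taking $m=1$ proves (i).

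Now take $m=0$ in the even class. Here $T(0)$ means the trace obtained by substituting $m=0$ in \eqref{E:HD} and using \eqref{E:scat}. It is defined because $\chi_\beta\ne1$ for $\beta\in\Phi_w$, and \eqref{E:exp} gives $T(0)=L$. The substitution is $q=1$, $\varepsilon=1$, $\g(k)=-1$, and it turns \eqref{E:scat} into $x_y\mapsto-x_{w_\alpha[y]}$. So $w$ acts by
\begin{equation}\label{E:mono}
x_y\longmapsto\sgn(w)\,x_{w[y]},\qquad\text{where }x_{y+u}=s(u)x_y.
\end{equation}
The trace of this map on the $\OO$-part is the right side of (ii).
\end{proof}

\subsection{A formula for $\dim\Wh(\pi_\sigma)$}
Put
$$E_\chi=\{\tilde s\in\mathrm{Hom}(Y,\C^\times):\tilde s|_{Y_{Q,n}}=s\}.$$
This is a torsor under the dual group of $\X$, and $R_\chi$ acts on it compatibly. The symmetry used in the next proof goes back to \cite[Lemma 4.2]{KS}.

\begin{lm}\label{L:sgn}
If $w\in R_\chi$ fixes $\tilde s\in E_\chi$, then $\tilde s(\rho-w\rho)=\sgn(w)$.
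\end{lm}

\begin{proof}
For $c\in\C^\times$, the element $w$ permutes $\{\beta\in\Phi:\tilde s(\beta^\vee)=c\}$. Within this set it makes as many positive roots negative as negative roots positive. Hence the multiset $\{\tilde s(\beta^\vee):\beta\in\Phi_w\}$ is stable under inversion. It does not contain $1$, because $\tilde s(\beta^\vee)^{n_\beta}=\chi_\beta\ne1$. Therefore $\prod_{\beta\in\Phi_w}(-\tilde s(\beta^\vee))=1$, that is, $\tilde s(\rho-w^{-1}\rho)=\sgn(w)$. Apply this to $w^{-1}$.
\end{proof}

\begin{thm}\label{T:tot}
One has $\sW\simeq\C[E_\chi]$. Consequently, $\dim\Wh(\pi_\sigma)$ is the number of $R_\chi$-orbits in $E_\chi$ whose stabilizer lies in $\ker\sigma$.
\end{thm}

\begin{proof}
By Theorem \ref{T:orb}(ii), $\Tr\sW(w)$ is the trace of \eqref{E:mono}. Identify $x_y$ with the function $\tilde s\mapsto\tilde s(y)$. The space in \eqref{E:mono} becomes the space of all functions on $E_\chi$, and the map becomes
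$$f\longmapsto\bigl(\tilde s\mapsto\sgn(w)\,\tilde s(\rho-w\rho)\,f(\tilde s\circ w)\bigr).$$
Its trace is $|E_\chi^w|$ by Lemma \ref{L:sgn}. The second assertion follows from \eqref{E:Gao} and Frobenius reciprocity.
\end{proof}

\section{The main conjecture}\label{S:conj}

We begin with a criterion valid for every reductive $G$.

\begin{prop}\label{P:crit}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\sW_\OO\simeq\sX_\OO$ for every orbit $\OO$;
\item[(b)] $\sW\simeq\bigoplus_\OO\sX_\OO$;
\item[(c)] every $w\in R_\chi$ with a fixed point in $\X$ has a fixed point in $E_\chi$.
\end{enumerate}
If $\gcd(|R_\chi|,|\X|)=1$, then $R_\chi$ fixes a point of $E_\chi$, so these conditions hold.
\end{prop}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Theorem \ref{T:tot}. Assume (c). Let $y\in\OO^w$, and let $\tilde s\in E_\chi^w$. By Lemma \ref{L:sgn},
$$s(w[y]-y)=\tilde s(wy-y)\,\tilde s(\rho-w\rho)=\sgn(w).$$
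Theorem \ref{T:orb}(ii) now gives $\Tr\sW_\OO(w)=|\OO^w|$, which is (a). Finally, the obstruction to a fixed point in the torsor $E_\chi$ lies in $H^1(R_\chi,\mathrm{Hom}(\X,\C^\times))$, and this group vanishes when the orders are coprime.
\end{proof}

Now let $G$ be semisimple and simply-connected. Saturation then means $Y_{Q,n}=Y_{Q,n}^{sc}$. Call an almost simple factor \emph{anomalous} if it is $\Spin_{2r+1}$ with $r\ge3$ odd and $n_\alpha\equiv2\bmod4$ for its short coroots $\alpha^\vee$.

\begin{thm}\label{T:conj}
Let $\wt G$ be a saturated cover of a semisimple simply-connected group. Then $\sW_\OO\simeq\sX_\OO$ for all $\OO$ if and only if $R_\chi$ has trivial component in every anomalous factor. An anomalous factor is saturated and admits characters with nontrivial R-group.
\end{thm}

\begin{proof}
The almost simple factors are orthogonal for $B_Q$. Hence $\X$, $E_\chi$ and $R_\chi$ are products over the factors, and condition (c) can be tested on each factor. So assume that $G$ is almost simple. Since the coroots span $Y$,
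$$Y_{Q,n}=\{y\in Y:\angb{y}{\alpha}\in n_\alpha\Z\text{ for all }\alpha\in\Phi\}.$$
Let $P$ be the coweight lattice, and let $n'$ be the value of $n_\alpha$ on short coroots. The order of $R_\chi$ divides $[P:Y]$, by Keys \cite{Key} and \cite[\S4.4]{Ga2}.

Suppose all $n_\alpha$ equal $n'$. Saturation reads $Y\cap n'P=n'Y$, which says that $n'$ is prime to $[P:Y]$. Since $\X=Y/n'Y$, the last assertion of Proposition \ref{P:crit} applies.

Suppose the $n_\alpha$ are not all equal. In types $F_4$ and $G_2$ the R-group is trivial. In the remaining types, $n'$ is even and $n_\alpha=n'/2$ on long coroots. Let $\e_i$ be the standard basis of $\Z^r$, and let $D_r\subset\Z^r$ consist of the vectors with even coordinate sum. For $\Sp_{2r}$ with $r\ge2$, we have $Y=\Z^r$ and $Y_{Q,n}^{sc}=\frac{n'}2D_r$, whereas $\frac{n'}2\e_1\in Y_{Q,n}$. So this cover is not saturated.

There remains $\Spin_{2r+1}$ with $r\ge3$. Here $Y=D_r$, the coroots are $\pm\e_i\pm\e_j$ and $\pm2\e_i$, and
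$$Y_{Q,n}^{sc}=n'\Z^r,\qquad Y_{Q,n}=D_r\cap\bigl(n'\Z^r+\Z\cdot\tfrac{n'}2(1,\dots,1)\bigr).$$
Thus the cover is saturated exactly when $rn'/2$ is odd, which is the anomalous case.

In that case put $s_i=s(n'\e_i)$. The stabilizer of $s$ is a product of symmetric groups and of two groups of signed permutations, acting on the indices with $s_i=1$ and with $s_i=-1$. The reflections in $\Phi_\chi$ generate the subgroup of elements making an even number of sign changes among the latter indices. So $R_\chi\ne1$ exactly when some $s_j=-1$. It is then generated by the sign change $w$ at the largest such index $j$.

Since $(1-w)Y=2\Z\e_j$, a $w$-fixed $\tilde s\in E_\chi$ would give $s_j=\tilde s(2\e_j)^{n'/2}=1$. Hence $E_\chi^w$ is empty. On the other hand $\rho=(r,\dots,1)$, and $w[y]=y$ for any $y\in D_r$ with $y_j=\rho_j$. So (c) fails.
\end{proof}

\begin{eg}
For an anomalous $\Spin_{2r+1}$ with $R_\chi\ne1$, the action on $E_\chi$ is free. Both constituents therefore have Whittaker dimension $(n')^r/4$. For the double cover of $\Spin_7$ the dimensions are $2$ and $2$, whereas Conjecture \ref{C:Gao} predicts $4$ and $0$.
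\end{eg}

\section{Ramified principal series}\label{S:ram}

From now on $\eta$ and the unitary character $\chi$ are arbitrary. We define Whittaker functionals using the opposite unipotent radical $U^-$. Fix an additive character $\psi_1$ of conductor $\p$, and let $\psi(e_{-\alpha}(x))=\psi_1(x)$ for $\alpha\in\Delta$. Every generic character of $U^-$ has this form for a suitable pinning. Changing the pinning may change $\eta$, which we now permit.

\subsection{The rank one operator}
In this subsection $p$ may divide $n$. The Jacquet integral
$$\Omega_\tau(f)=\int_{U^-}f(u)\psi(u)^{-1}\,du\in V$$
stabilizes on large compact open subgroups and is holomorphic under unramified twists of $\tau$. It identifies the twisted Jacquet module $I(\tau)_{U^-,\psi}$ with $V$. This is Rodier's heredity; see \cite{CS,Ban,Mc}. For $\alpha\in\Delta$ put
$$\Gamma_\alpha(\tau)=\int_{F^\times}\tau(\wt h_\alpha(z))\,\psi_1(z)\,\frac{dz}{|z|}\in\mathrm{End}(V).$$
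This is a principal value when $|\chi_\alpha|<1$, and it is defined in general by meromorphic continuation.

\begin{lm}\label{L:rk1}
One has $\Omega_{{}^{w_\alpha}\tau}\circ A(w_\alpha,\tau)=\Gamma_\alpha(\tau)\circ\Omega_\tau$. The same holds with any nontrivial additive character in place of $\psi_1$.
\end{lm}

\begin{proof}
By \eqref{R4}, $\wt w_\alpha^{-1}\wt e_\alpha(z^{-1})\in U\wt h_\alpha(z)\wt e_{-\alpha}(z)$. So, in the range of convergence,
$$A(w_\alpha,\tau)f(u)=\int_{F^\times}\tau(\wt h_\alpha(z))f(\wt e_{-\alpha}(z)u)\,\frac{dz}{|z|}\qquad(u\in U^-).$$
It suffices to test the identity on those $f$ whose restriction to $U^-$ has compact support, since they surject onto the twisted Jacquet module. For such $f$, integrate against $\psi^{-1}$ over a large compact open subgroup and translate $u$.
\end{proof}

Fix a reduced expression for each $w\in R_\chi$, and put $\tau_0=\tau$ and $\tau_i={}^{w_{\alpha_i}}\tau_{i-1}$. Then $P_w\circ A(w,\tau)$ acts on the twisted Jacquet module by
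\begin{equation}\label{E:M}
M(w)=P_w\,\Gamma_{\alpha_l}(\tau_{l-1})\cdots\Gamma_{\alpha_1}(\tau_0).
\end{equation}
By Theorem \ref{T:KS}, $M$ is a projective representation of $R_\chi$. By \eqref{E:dec}, $\dim\Wh(\pi_\sigma)$ is the multiplicity of $\sigma$ in $M$, rescaled according to the chosen normalization.

\subsection{Tame covers}
Assume $p\nmid n$ for the rest of this section. The preimage of $T(O)$ in $\wt T$ is abelian, so $V=\bigoplus_\mu V_\mu$ is a sum of weight spaces for it. For a root $\beta$, let $\mu_\beta(u)=\mu(\wt h_\beta(u))$, a character of $O^\times$. We have
$$\mu_{-\beta}=\mu_\beta^{-1},\qquad({}^w\mu)_\beta=\mu_{w^{-1}\beta},\qquad\mu_\beta^{n_\beta}=\uchi_\beta|_{O^\times}.$$
Since $1+\p\subset F^{\times n}$, the restriction $\kappa_\beta$ of $\mu_\beta$ to $1+\p$ does not depend on $\mu$.

For a character $\xi$ of $O^\times/(1+\p)$ put $G(\xi)=\int_{O^\times}\xi(u)\psi_1(u)\,du$. Then $G(1)=-q^{-1}$, and $G(\xi)G(\xi^{-1})=\xi(-1)q^{-1}$ for $\xi\ne1$.

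For a nontrivial character $\kappa$ of $1+\p$, let $d$ be maximal such that $\kappa$ is nontrivial on $1+\p^d$. Choose $c(\kappa)\in F^\times$ with $\kappa(1+x)=\psi_1(-c(\kappa)x)$ for $x\in\p^d$. It is unique modulo $1+\p$, and $c(\kappa^{-1})\equiv-c(\kappa)$ modulo $1+\p$.

\begin{lm}\label{L:tame}
Let $\alpha\in\Delta$.
\begin{enumerate}
\item[(a)] If $\kappa_\alpha\ne1$, then $\Gamma_\alpha(\tau)$ is a nonzero multiple of $\tau(\wt h_\alpha(c(\kappa_\alpha)))$.
\item[(b)] If $\kappa_\alpha=1$ and $\uchi_\alpha$ is ramified, then $\Gamma_\alpha(\tau)$ acts on $V_\mu$ by $G(\mu_\alpha)$.
\item[(c)] If $\uchi_\alpha$ is unramified, then on $V_\mu$
$$\Gamma_\alpha(\tau)=G(\mu_\alpha)+\frac{1-q^{-1}}{1-\chi_\alpha}\,\tau(\wt h_\alpha(\varpi^k)),$$
where $k\in\{1,\dots,n_\alpha\}$ is determined by $\mu_\alpha=(-,\varpi)^{-kQ(\alpha^\vee)}$. The second term maps $V_\mu$ to the weight space of ${}^{w_\alpha}\mu$.
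\end{enumerate}
\end{lm}

\begin{proof}
The coset $z(1+\p)$ contributes $\tau(\wt h_\alpha(z))\int_{1+\p}\kappa_\alpha(u)\psi_1(zu)\,du$. In case (a), averaging over $1+\p^d$ shows that this vanishes unless $z\in c(\kappa_\alpha)(1+\p)$. The remaining scalar is nonzero, since the same computation evaluates the Gauss sum of any character of $F^\times$ extending $\kappa_\alpha$.

If $\kappa_\alpha=1$, then by \eqref{R2} the set $\varpi^jO^\times$ contributes on $V_\mu$ the operator
$$\tau(\wt h_\alpha(\varpi^j))\int_{O^\times}(u,\varpi)^{jQ(\alpha^\vee)}\mu_\alpha(u)\psi_1(\varpi^ju)\,du.$$
The integral is $0$ for $j<0$ and $G(\mu_\alpha)$ for $j=0$. For $j>0$ it is $1-q^{-1}$ if $\mu_\alpha=(-,\varpi)^{-jQ(\alpha^\vee)}$, and $0$ otherwise. The character $(-,\varpi)^{Q(\alpha^\vee)}$ of $O^\times$ has order $n_\alpha$. So such $j$ exist exactly when $\uchi_\alpha$ is unramified, and they then form one class modulo $n_\alpha$. Summing gives the formulas in (b) and (c).

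By \eqref{R1}, the operator $\tau(\wt h_\alpha(\varpi^k))$ multiplies the value of the weight at $y(u)$ by $(u,\varpi)^{kQ(\alpha^\vee)\angb{y}{\alpha}}=\mu_\alpha(u)^{-\angb{y}{\alpha}}$. By \eqref{R3}, the new weight is ${}^{w_\alpha}\mu$.
\end{proof}

\subsection{A one-parameter family}
For a character $\xi$ of $O^\times$, let $\iota(\xi)\in\{1,\sqrt{-1}\}$ be the square root of $\xi(-1)$. Let $K_\beta(\tau)$ act on $V_\mu$ by $\iota(\mu_\beta)$; it is a square root of $\tau(\wt h_\beta(-1))$. Define
\begin{equation}\label{E:omega}
\omega_\chi(w)=P_w\prod_{\beta\in\Phi_w}K_\beta(\tau)\qquad(w\in R_\chi).
\end{equation}
If $-1\in F^{\times n}$, each $K_\beta(\tau)$ is a scalar, and $\omega_\chi$ is projectively the Weil representation $w\mapsto P_w$.

Let $v\in\C$. Put $G_v(1)=-v^2$ and $G_v(\xi)=-v\,\iota(\xi)$ for $\xi\ne1$. If $\uchi_\alpha$ is ramified, set $\Gamma_\alpha(\tau;v)=K_\alpha(\tau)$. If $\uchi_\alpha$ is unramified and nontrivial, set
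$$\Gamma_\alpha(\tau;v)=G_v(\mu_\alpha)+\frac{1-v^2}{1-\chi_\alpha}\,\tau(\wt h_\alpha(\varpi^k))\quad\text{on }V_\mu,$$
with $k$ as in Lemma \ref{L:tame}(c). Define $M(w;v)$ by using these operators in \eqref{E:M}. It is polynomial in $v$, and
\begin{equation}\label{E:v=1}
M(w;1)=\pm\,\omega_\chi(w).
\end{equation}

\begin{prop}\label{P:gauge}
There exist $v_0\in\{\pm q^{-1/2}\}$ and $C\in\PGL(V)$ such that $CM(w)C^{-1}=M(w;v_0)$ in $\PGL(V)$ for all $w\in R_\chi$.
\end{prop}

\begin{proof}
To each irreducible genuine representation $\tau$ on $V$ we attach $C(\tau)\in\PGL(V)$, compatibly with isomorphisms, so that
\begin{equation}\label{E:gauge}
C({}^{w_\alpha}\tau)\,\Gamma_\alpha(\tau)\,C(\tau)^{-1}=\Gamma_\alpha(\tau;v_0)
\end{equation}
up to a nonzero scalar whenever $\uchi_\alpha\ne1$. The proposition then follows by telescoping in \eqref{E:M}. We take $C=C_2C_1$, where $C_1$ removes the elements $c(\kappa)$ and $C_2$ removes the Gauss sums.

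\emph{Step 1.} We choose $x(\kappa)\in F^\times$ for each character $\kappa$ of $1+\p$, with $x(1)=1$. If $p=2$, then $n$ is odd, and we put $x(\kappa)=c(\kappa)^{(n+1)/2}$ for $\kappa\ne1$. If $p$ is odd, we select one member $\kappa$ of each pair $\{\kappa,\kappa^{-1}\}$ of nontrivial characters, and put $x(\kappa)=c(\kappa)$ and $x(\kappa^{-1})=1$. Let
$$t=\prod_{\beta>0}\beta^\vee(x(\kappa_\beta))\in T,\qquad C_1(\tau)=\tau(t)\in\PGL(V).$$
Since $w_\alpha$ permutes the positive roots other than $\alpha$,
$$C_1({}^{w_\alpha}\tau)=\tau\bigl(t\cdot\alpha^\vee(x(\kappa_\alpha)x(\kappa_\alpha^{-1}))^{-1}\bigr).$$

If $\kappa_\alpha=1$, then $\kappa_{w_\alpha\beta}=\kappa_\beta$ for all $\beta$. Pairing $\beta$ with $w_\alpha\beta$ gives $\alpha(t)=1$. Thus $t$ commutes with $\wt h_\alpha(F^\times)$, and conjugation by $C_1$ as in \eqref{E:gauge} leaves $\Gamma_\alpha(\tau)$ unchanged.

If $\kappa_\alpha\ne1$, this conjugation turns $\Gamma_\alpha(\tau)$ into a multiple of
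$$\tau\bigl(\wt h_\alpha\bigl(c(\kappa_\alpha)\,x(\kappa_\alpha)^{-1}x(\kappa_\alpha^{-1})^{-1}\bigr)\bigr).$$
For $p=2$ this is a scalar, and so is $K_\alpha(\tau)$. For odd $p$ it acts on $V_\mu$, up to a common scalar, by $G'(\mu_\alpha)$. Here $G'(\xi)=1$ if $\xi|_{1+\p}$ is selected, and $G'(\xi)=\xi(-1)$ otherwise. Note that $G'(\xi)G'(\xi^{-1})=\xi(-1)$.

\emph{Step 2.} If $p$ is odd, define $v_0=\pm q^{-1/2}$ by $G(\xi_2)=-v_0\iota(\xi_2)$, where $\xi_2$ is the nontrivial quadratic character of $O^\times$. If $p=2$, take $v_0=q^{-1/2}$. For $\xi$ trivial on $1+\p$ put $a(\xi)=G(\xi)/G_{v_0}(\xi)$. For the other characters of $O^\times$, put $a(\xi)=G'(\xi)/\iota(\xi)$ if $p$ is odd and $a(\xi)=1$ if $p=2$.

In all cases $a(\xi)a(\xi^{-1})=1$, and $a(\xi)=1$ when $\xi^2=1$. Hence $a(\xi)=b(\xi)/b(\xi^{-1})$ for some function $b$ with values in $\C^\times$. Let $C_2(\tau)$ act on $V_\mu$ by $\prod_{\beta>0}b(\mu_\beta)$.

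A vector of weight $\mu$ for $\tau$ has weight ${}^{w_\alpha}\mu$ for ${}^{w_\alpha}\tau$. So conjugation by $C_2$ as in \eqref{E:gauge} multiplies a scalar term on $V_\mu$ by $b(\mu_\alpha^{-1})/b(\mu_\alpha)=a(\mu_\alpha)^{-1}$. The second term in Lemma \ref{L:tame}(c) takes weight $\mu$ for $\tau$ to weight $\mu$ for ${}^{w_\alpha}\tau$, so it is unchanged. This proves \eqref{E:gauge}.
\end{proof}

\begin{thm}\label{T:tame}
Assume $p\nmid n$, and let $\chi$ be any unitary genuine character. Then $\omega_\chi\colon R_\chi\to\PGL(V)$ is a homomorphism conjugate to $M$. Hence there is a normalization, with the same cocycle as $\omega_\chi$, for which
$$\dim\Wh(\pi_\sigma)=\angb{\sigma}{\omega_\chi}_{R_\chi}\quad\text{for all }\sigma.$$
\end{thm}

\begin{proof}
Let $m\equiv1\bmod2n$, and define a surjection $\nu\colon F_m^\times\to F^\times$ by $\nu(\varpi^ju)=\varpi^jN(u)$ for units $u$. It preserves Hilbert symbols, it fixes $\varpi$ and $-1$, and $\nu(a)\in aF^{\times n}$ for $a\in F^\times$.

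Let $\wt T_m$ be the covering torus over $F_m$ defined by the same $(D,\eta)$. By \eqref{R1}--\eqref{R3}, the rule $\zeta\s(t)\mapsto\zeta\s(\nu t)$ is a surjective homomorphism $\wt T_m\to\wt T$. For $\alpha\in\Delta$, it sends $\wt h_\alpha(a)$ to $\wt h_\alpha(\nu a)$ and commutes with conjugation by $\wt w_\alpha$. The pull-back of $\tau$ is an irreducible unitary representation on $V$, with root characters $\uchi_\alpha\circ\nu$. It therefore has the same R-group, the same operators $P_w$ and the same family $M(w;v)$ as $\tau$.

Apply Theorem \ref{T:KS} and Proposition \ref{P:gauge} over $F_m$. We find that $M(w;v)M(w';v)$ is proportional to $M(ww';v)$ at one of the points $v=\pm q^{-m/2}$. Proportionality is a polynomial condition on $v$, and there are infinitely many $m$. So it holds for all $v$.

Let $Z\subset\C$ be the set where all the $M(w;v)$ are invertible. It contains $1$ and $v_0$, and its complement is finite, so it is connected. We obtain a continuous family of homomorphisms $R_\chi\to\PGL(V)$ indexed by $Z$. Homomorphisms from a finite group to a Lie group are locally rigid, since $H^1$ with coefficients in the Lie algebra vanishes \cite{Wei}. Hence the members of the family are all conjugate. Compare $v=v_0$ with $v=1$ using \eqref{E:v=1}. Finally, normalize the operators $\A(w)$ so that the conjugacy holds in $\mathrm{GL}(V)$.
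\end{proof}

\begin{cor}
Assume $p\nmid n$, $-1\in F^{\times n}$ and $\gcd(|R_\chi|,|\X|)=1$. Then $\omega_\chi$ can be rescaled to the permutation representation of $R_\chi$ on $\X$, for the untwisted action.
\end{cor}

\begin{proof}
The weights of $V$ have multiplicity one and form a torsor under $\X$. By coprimality, $R_\chi$ fixes one of them. Let $f_0$ span its weight space, and rescale $P_w$ to fix $f_0$. The group $\{\zeta\s_y:y\in Y\}$ is abelian and $W$-stable. Its genuine characters that agree with $\chi$ on the $\s_u$, $u\in Y_{Q,n}$, form a torsor under the dual of $\X$. So $R_\chi$ fixes one of them, say $\phi$. The vectors $f_y=\phi(\s_y)^{-1}\tau(\s_y)f_0$ for $y\in\X$ form a basis of $V$, and $P_wf_y=f_{wy}$.
\end{proof}

\begin{eg}
Take a tame cover of $\Sp_{2r}$ of odd degree $n$, with $Q=1$ on short coroots. Suppose that $d$ distinct nontrivial quadratic characters occur among the $\uchi_\alpha$ with $\alpha^\vee$ short. Then $R_\chi\simeq(\Z/2\Z)^d$ is generated by $d$ sign changes of $\X=(\Z/n\Z)^r$. For each $j$, there are $\binom dj$ constituents of Whittaker dimension $n^{r-d}\bigl(\frac{n+1}2\bigr)^{d-j}\bigl(\frac{n-1}2\bigr)^j$.
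\end{eg}

\section{Wild covers}\label{S:wild}

We now allow $p\mid n$, but assume $-1\in F^{\times n}$, which is automatic for odd $n$. Then each $\wt h_\alpha(-1)$ is central in $\wt T$, the group $W$ acts on $\wt T$, and \eqref{R5} holds for all $a$. We put $\omega_\chi(w)=P_w$.

\subsection{Normalization}
For a character $\xi$ of $F^\times$, let
$$\Gamma(\xi)=\int_{F^\times}\xi(z)\psi_1(z)\frac{dz}{|z|},\qquad m(\xi)=\xi(-1)\Gamma(\xi)\Gamma(\xi^{-1}).$$
For covers of $\SL_2$, the average in the next proof and several cases of the resulting formula appear in \cite{GoSz,Sz1,Sz2}.

\begin{lm}\label{L:Pl}
For $\alpha\in\Delta$, one has
$$\Gamma_\alpha({}^{w_\alpha}\tau)\,\Gamma_\alpha(\tau)=\chi(\wt h_\alpha(-1))\,|n_\alpha|_F\,m(\uchi_\alpha).$$
\end{lm}

\begin{proof}
Extend the character $\chi\circ\wt h_\alpha$ of $F^{\times n_\alpha}$ to a character $\xi$ of $F^\times$, so that $\xi^{n_\alpha}=\uchi_\alpha$. The operator $H(a)=\xi(a)^{-1}\tau(\wt h_\alpha(a))$ depends only on the class of $a$ in $S=F^\times/F^{\times n_\alpha}$. Let $\Gamma^a(\xi)$ be the part of the integral $\Gamma(\xi)$ over this class. Then
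\begin{equation}\label{E:part}
\Gamma_\alpha(\tau)=\sum_{a\in S}\Gamma^a(\xi)H(a),\qquad\Gamma_\alpha({}^{w_\alpha}\tau)=\sum_{a\in S}\Gamma^a(\xi^{-1})H(a)^{-1}.
\end{equation}
By \eqref{R2}, the product in the lemma is
$$\sum_{b\in S}H(b)\sum_{a\in S}(a,b)^{-Q(\alpha^\vee)}\,\Gamma^a(\xi^{-1})\,\Gamma^{ab}(\xi).$$
By Lemma \ref{L:rk1} it equals the scalar $A(w_\alpha,{}^{w_\alpha}\tau)A(w_\alpha,\tau)$, which does not depend on $\psi_1$. Replacing $\psi_1(z)$ by $\psi_1(cz)$ multiplies the term indexed by $b$ by $(c,b)^{Q(\alpha^\vee)}$. So averaging over $c\in S$ leaves only $b=1$. By Parseval's identity, the product is $\xi(-1)$ times the average of $m(\xi\xi')$ over the characters $\xi'$ of $S$.

If $\xi$ is ramified with conductor $\p^f$, then $m(\xi)=q^{-f}$. If $\xi$ is unramified with $\xi(\varpi)=z$, then
$$m(\xi)=q^{-1}+\frac{(1-q^{-1})^2}{(1-z)(1-z^{-1})}.$$
Summing geometric series, one finds in both cases that
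$$m(\xi)=(1-q^{-1})\int_{F^\times}\val(1-u)\,\xi(u)\,\frac{du}{|u|}\qquad\text{for }|\xi(\varpi)|>1.$$
Averaging over $\xi'$ restricts the integral to $F^{\times n_\alpha}$. The substitution $u=x^{n_\alpha}$ introduces the factor $|n_\alpha|_F/n_\alpha$. Moreover $\val(1-x^{n_\alpha})=\sum_{\zeta\in\mu_{n_\alpha}}\val(1-\zeta x)$, and the $n_\alpha$ terms contribute equally. The average is therefore $|n_\alpha|_F\,m(\xi^{n_\alpha})$. The general case follows by meromorphic continuation.
\end{proof}

Let $\iota_\beta\in\{1,\sqrt{-1}\}$ be the square root of $\chi(\wt h_\beta(-1))^{n_\beta+1}$. For $w\in W$ put
$$\widehat\Gamma(w,\tau)=\Gamma_{\alpha_l}(\tau_{l-1})\cdots\Gamma_{\alpha_1}(\tau_0)\prod_{\beta\in\Phi_w}\bigl(\iota_\beta\,|n_\beta|_F^{1/2}\,\Gamma(\uchi_\beta)\bigr)^{-1}.$$
These operators satisfy the braid relations by Lemma \ref{L:rk1} and the quadratic relations by Lemma \ref{L:Pl}. Hence
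\begin{equation}\label{E:coc}
\widehat\Gamma(w'w,\tau)=\widehat\Gamma(w',{}^w\tau)\,\widehat\Gamma(w,\tau)\qquad(w,w'\in W).
\end{equation}
They are holomorphic at unitary $\tau$. Indeed, $\Gamma_\alpha(\tau)$ has at most a simple pole, at $\uchi_\alpha=1$, while $\Gamma(\uchi_\alpha)$ has a pole there and no unitary zero.

We normalize $\A(w)$ so that it acts on the twisted Jacquet module by $\widehat M(w)=P_w\widehat\Gamma(w,\tau)$. By \eqref{E:coc}, $\widehat M$ has the same cocycle as $\omega_\chi$.

\subsection{The trace}
For $w\in R_\chi$, let $\Psi_w$ be the set of roots vanishing on $(Y\otimes\Q)^w$. It is a parabolic subsystem, and $w$ is an elliptic element of its Weyl group. Put
$$\delta(w)=\prod_\alpha|n_\alpha|_F^{-1/2},$$
the product being taken over a base of $\Psi_w$.

\begin{thm}\label{T:wild}
Assume $-1\in F^{\times n}$, and let $w\in R_\chi$. If all components of $\Psi_w$ are of type $A$, then
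$$\Tr\widehat M(w)=\delta(w)\Tr\omega_\chi(w).$$
The hypothesis holds for every $w\in R_\chi$ if all components of $\Phi$ are of type $A$, or if all $\uchi_\alpha$ are unramified. In these cases
$$\dim\Wh(\pi_\sigma)=\frac1{|R_\chi|}\sum_{w\in R_\chi}\delta(w)\,\Tr\omega_\chi(w)\,\Tr\bigl(\sigma(w)^{-1}\bigr).$$
\end{thm}

\begin{proof}
The element $w$ fixes $\sum_{\beta\in\Phi_\chi}\beta^\vee$, on which no root of $\Phi_\chi$ vanishes. Hence
\begin{equation}\label{E:reg}
\uchi_\beta\ne1\quad\text{for all }\beta\in\Psi_w.
\end{equation}
For $x\in W$, the relation \eqref{E:coc} shows that $\widehat\Gamma(x,\tau)$ conjugates $P_w\widehat\Gamma(w,\tau)$ to $P_w\widehat\Gamma(xwx^{-1},{}^x\tau)$. In type $A$, the elliptic elements form the Coxeter class. So we may assume that $\Psi_w$ is standard and that $w=w_{\alpha_l}\cdots w_{\alpha_1}$, where the $\alpha_i$ are its simple roots, listed in linear order on each component.

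For $z\in(F^\times)^l$ put
$$\Theta(z)=\Tr\bigl(P_w\,\tau(\wt h_{\beta_l}(z_l)\cdots\wt h_{\beta_1}(z_1))\bigr).$$
The function $\wt wt\mapsto\Tr(P_w\tau(t))$ on $\wt w\wt T$ is invariant under conjugation by $\wt T$. By \eqref{R4} and \eqref{R5},
$$\wt w\,\wt h_{\beta_l}(z_l)\cdots\wt h_{\beta_1}(z_1)=\wt w_{\alpha_l}(z_l^{-1})\cdots\wt w_{\alpha_1}(z_1^{-1}).$$
So $\Theta$ is invariant under $(z_j)\mapsto(\alpha_j(t)z_j)$ for $t\in T$.

Consider a component of type $A_{d-1}$. Number its simple roots $\alpha_1,\dots,\alpha_{d-1}$, and let $n'$ be their common $n_\alpha$. Then $\beta_j=\alpha_1+\dots+\alpha_j$. The element $w$ cyclically permutes $\alpha_1,\dots,\alpha_{d-1},-\beta_{d-1}$. Hence $\uchi_{\beta_j}=\vartheta^j$ for a character $\vartheta$ with $\vartheta^d=1$, and by \eqref{E:reg} its order is exactly $d$. Two rules now govern the variable $z_j$:
\begin{enumerate}
\item[$\bullet$] Multiplying $z_j$ by $a^d$ leaves $\Theta$ unchanged, since $d$ times a fundamental coweight of the component lies in its coroot lattice.
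\item[$\bullet$] Multiplying $z_j$ by $a^{n'}$ multiplies $\Theta$ by $\vartheta(a)^j$.
\end{enumerate}

Suppose $g=\gcd(d,n')>1$ for some component. Multiplying $z_1$ by $a^{dn'/g}$ then multiplies $\Theta$ both by $1$ and by $\vartheta(a)^{d/g}$. So $\Theta=0$, and both traces in the theorem vanish.

Otherwise choose $n^*$ with $n^*n'\equiv1\bmod d$ for each component. The two rules give
$$\Theta(z)=\Tr(P_w)\prod\vartheta(z_j)^{jn^*},$$
the product being over all components and all $j$. Apply \eqref{E:part} with $\xi=\vartheta^{jn^*}$ in the $j$-th factor. Since $j\mapsto jn^*$ permutes the nonzero classes modulo $d$, we get
$$\Tr\bigl(P_w\,\Gamma_{\alpha_l}(\tau_{l-1})\cdots\Gamma_{\alpha_1}(\tau_0)\bigr)=\Tr(P_w)\prod_{\beta\in\Phi_w}\Gamma(\uchi_\beta).$$
It remains to see that $\iota_\beta=1$ for $\beta\in\Phi_w$. This is clear if $n'$ is odd. If $n'$ is even, then $d$ is odd. The quadratic character $\beta^\vee\mapsto\chi(\wt h_\beta(-1))$ of the coroot lattice of the component is $w$-invariant. It thus factors through $\Z/d\Z$ and is trivial. This proves the trace formula.

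If $\Phi$ has only type $A$ components, so does $\Psi_w$. Suppose instead that all $\uchi_\alpha$ are unramified, and consider an irreducible component of the root system $\{n_\beta\beta^\vee:\beta\in\Psi_w\}$. Write $\chi_\beta=\exp(2\pi\sqrt{-1}\angb{n_\beta\beta^\vee}{h})$ for a real linear form $h$ on its span. By \eqref{E:reg}, $h$ is interior to an alcove. The affine map with linear part $w$ that fixes $h$ permutes the walls, so it preserves this alcove. As $w$ is elliptic, the map permutes the vertices of the alcove transitively. This is possible only in type $A$.

The dimension formula follows from the orthogonality relations.
\end{proof}

\section{Two remarks}

\subsection{Comparison with known cases}
For the $4m$-fold cover of $\mathrm{SO}_3$ in \cite[\S8.1]{Ga2}, the set $E_\chi$ is $\{z:z^{2m}=-1\}$, and inversion acts on it freely. Theorem \ref{T:tot} gives the dimensions $m$ and $m$ found there.

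For the double cover of $\Spin_6$ in \cite[\S8.2]{Ga2}, the generator of $R_\chi$ has $\theta_y(w)=(-1)^{k_{y,\alpha_2}+k_{y,\alpha_3}}$. The values are $1,1,-1$ on the orbit $\{0,\alpha_1^\vee,\alpha_2^\vee\}$ and $-1$ on the orbit $\{\alpha_1^\vee+\alpha_2^\vee\}$, again in agreement.

For Kubota's cover of $\SL_2$ of odd degree $n$, the operator $P_w$ can be taken to be an involution of trace $1$ on a space of dimension $n|n|_F^{-1/2}$. Theorem \ref{T:wild} then recovers Szpruch's dimensions $|n|_F^{-1/2}(n\pm1)/2$.

\subsection{The remaining wild cases}
Our results are complete for tame covers but not for wild ones. When $p\mid n$, we have not treated the case $-1\notin F^{\times n}$. Nor have we treated elements $w$ for which $\Psi_w$ has a component not of type $A$, such as $w=-1$ for $\Sp_4$ with two distinct nontrivial quadratic characters. We expect the trace formula of Theorem \ref{T:wild} to hold for these elements too, but we have no proof.

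\end{document}
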